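\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\zn}{\mathbb{Z}_N}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\bbx}{\boldsymbol{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The relative Szemer\'edi theorem: thresholds]{The relative Szemer\'edi theorem:\\ polynomial thresholds for Gowers norms}
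\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \textit{Mathematics Subject Classification}: 11B25, 11B30, 05C65, 05D40.}
\thanks{\textit{Key words}: sparse sets, Gowers norms, box norms, linear forms condition.}

\begin{abstract}
We study how Gowers uniform a sparse set must be for Szemer\'edi's theorem to hold inside it. For every $s$ we construct subsets of $\zn$ with no four-term arithmetic progression whose normalized indicator function is within $N^{-c(s)}$ of $1$ in the $U^s$-norm. For every $k\geq 4$ we show that the critical exponent $\theta$ for which $\|\nu-1\|_{U^s}=o(p^\theta)$ implies the relative Szemer\'edi theorem for $k$-term progressions at density $p$ is $2^{-\Theta_k(s)}$. We also show that the linear forms condition of Conlon, Fox and Zhao is no longer sufficient once its largest constraint is omitted.
\end{abstract}

\maketitle


\section{Introduction}

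\subsection{Overview}

Let $N$ be a prime and let $\zn=\zz/N\zz$. For $f\colon\zn\to\rr$ and $\bh\in\zn^s$ write $\Delta_{\bh}f(x)=\prod_{\omega\in\{0,1\}^s}f(x+\omega\cdot\bh)$. The \textit{uniformity norm} of $f$ of order $s$ is
\begin{equation} \label{e1.1}
\|f\|_{U^s}\coloneqq \ave\big[\Delta_{\bh}f(x)\,\big|\,x\in\zn,\ \bh\in\zn^s\big]^{1/2^s}.
\end{equation}
To a nonempty set $A\subseteq\zn$ of density $p=|A|/N$ we attach the function $\nu_A=p^{-1}\one_A$. A \textit{relative Szemer\'edi theorem} says that if $\nu_A$ is pseudorandom, then every subset of $A$ of positive relative density contains many $k$-term arithmetic progressions. The first such theorem is due to Green and Tao \cite{GT}. Conlon, Fox and Zhao showed that either of two hypotheses is enough: a \textit{linear forms condition} \cite{CFZ1}, or the estimate
\begin{equation} \label{e1.2}
\|\nu_A-1\|_{U^{k-1}}=o(p^{k-1})
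\end{equation}
(see \cite{CFZ2}). Dodos, Kanellopoulos and Karageorgos \cite[Theorem 4.3]{DKK} extended the second criterion to $L_p$ weighted hypergraphs by means of the $\ell$-box norms. Their hypothesis also requires an error which is polynomially small in the size of the weights.

Gowers \cite{Go1} and Green asked whether the dependence on $p$ in \eqref{e1.2} can be removed by passing to a norm of higher order (see \cite[Section 7]{CFZ1} and \cite{DK}). Bennett and Bohman \cite{BB} found $U^s$-uniform sets with no progression of length $2^{s-1}+1$. Recently Shao \cite{Sh} answered the counting form of the question negatively, by constructing $U^s$-uniform sets with few three-term progressions for every $s$. His bound for $\|\nu_A-1\|_{U^s}$ is a small negative power of $\log N$. Thus the known counterexamples, with logarithmic errors, are exponentially far from the known theorems, which need polynomial errors.

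We close this gap for all $k\geq 4$, and show that the threshold is polynomial. For every $s$ there are sets $A\subseteq\zn$ with \emph{no} nontrivial four-term progression such that
\begin{equation} \label{e1.3}
\|\nu_A-1\|_{U^s}\leq N^{-c(s)}
\end{equation}
(Theorem \ref{t4.2}). Consequently, no norm of fixed order allows one to replace the right-hand side of \eqref{e1.2} by $p^{o(1)}$. Raising the order does, however, lower the power of $p$ that is needed. If $\theta(k,s)$ denotes the critical exponent of $p$ for the $U^s$-norm, then
\begin{equation} \label{e1.4}
2^{-30ks}\leq\theta(k,s)\leq k^24^k\,2^{-s/(k-1)}
\end{equation}
for all $k\geq 4$ and $s\geq k-1$ (Corollary \ref{c4.4}). Our estimates are uniform in $s$, and they show that the statement proposed by Gowers and Green becomes true when $s$ reaches the order of magnitude $\log\log(1/p)$, and not before. Lastly, we prove that the other hypothesis of Conlon, Fox and Zhao, the linear forms condition, cannot do without its largest constraint (Theorem \ref{t4.5}). This last result and the upper bound in \eqref{e1.4} also hold for $k=3$. We do not obtain a polynomial lower bound in that case.

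Section 2 collects some elementary estimates, and Section 3 contains the upper bound. The counterexamples are stated and discussed in Section 4, and they are constructed in Sections 5--7.

\subsection{Background material}

Throughout, $N$ is a prime, $[n]=\{1,\dots,n\}$ and $\tor=\rr/\zz$. Functions are real-valued, and logarithms are natural unless a base is indicated. We write $\ave[f(x)\,|\,x\in X]$, or $\ave[f]$, for the average of $f$ over $X$. The symbol $\Ex$ is reserved for the expectation over the random choices made in a construction. We set
\[ \Lambda_k(f)\coloneqq\ave\Big[\prod_{i=0}^{k-1}f(x+id)\,\Big|\,x,d\in\zn\Big], \]
and we call a progression \textit{nontrivial} if $d\neq 0$. We use freely that \eqref{e1.1} increases with $s$, is a norm for $s\geq 2$, and satisfies the Gowers--Cauchy--Schwarz inequality (see \cite[Chapter 11]{TV}).

We say that $\nu\colon\zn\to[0,\infty)$ is \textit{$(k,\delta,c)$-Szemer\'edi} if $\Lambda_k(f)\geq c$ whenever $0\leq f\leq\nu$ and $\ave[f]\geq\delta$. For a finite set $\Psi$ of linear forms with integer coefficients let $t_\Psi(\nu)=\ave[\prod_{\psi\in\Psi}\nu(\psi(\bx))]$, where all variables range over $\zn$. By $\Psi_k$ we denote the set of the $k2^{k-1}$ forms
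\begin{equation} \label{e1.5}
\psi_{j,\omega}=\sum_{i\in[k]\setminus\{j\}}(i-j)\,x_i^{(\omega_i)}\qquad\big(j\in[k],\ \omega\in\{0,1\}^{[k]\setminus\{j\}}\big)
\end{equation}
in the $2k$ variables $x_i^{(0)},x_i^{(1)}$. The relative Szemer\'edi theorem reads as follows.

\begin{thm}[{\cite[Theorem 2.4]{CFZ1}}] \label{t1.1}
For every $k\geq 3$ and $\delta>0$ there exist $\xi,c>0$ with the following property. If $N$ is sufficiently large and $\nu\colon\zn\to[0,\infty)$ satisfies $|t_\Psi(\nu)-1|\leq\xi$ for every $\Psi\subseteq\Psi_k$, then $\nu$ is $(k,\delta,c)$-Szemer\'edi.
\end{thm}

We also need Behrend's theorem \cite{Be}, which provides a subset of $\zn$ of density at least $\exp(-O(\sqrt{\log N}))$ with no nontrivial three-term progression.


\section{Box norms and uniformity norms}

\subsection{Basic properties}

Let $\bbx_e=\prod_{i\in e}X_i$ be a finite product of probability spaces, let $\ell\geq 2$ be even and let $q\geq 1$. For a bounded measurable $f\colon\bbx_e\to\rr$ set
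\[ \|f\|_{\square_\ell}\coloneqq\ave\Big[\prod_{\omega\in[\ell]^e}f(\bx_e^{(\omega)})\,\Big|\,\bx_e^{(1)},\dots,\bx_e^{(\ell)}\in\bbx_e\Big]^{1/\ell^{|e|}},\qquad
\|f\|_{\square_{\ell,q}}\coloneqq\big\||f|^q\big\|_{\square_\ell}^{1/q}, \]
where $\bx_e^{(\omega)}=(x_i^{(\omega_i)})_{i\in e}$. The first quantity goes back to Hatami (see \cite{Ha}). By \cite[Propositions 2.1 and 2.3]{DKK}, for $|e|\geq 2$ both are norms, the first increases with $\ell$, the second increases with $q$, and
\begin{equation} \label{e2.1}
\Big|\ave\Big[\prod_{\omega\in[\ell]^e}f_\omega(\bx_e^{(\omega)})\Big]\Big|\leq\prod_{\omega\in[\ell]^e}\|f_\omega\|_{\square_\ell}.
\end{equation}
In the arithmetic setting, the $\ell$-box norm is controlled by a uniformity norm whose order is logarithmic in $\ell$.

\begin{prop} \label{p2.1}
Let $r,j\geq 1$, let $\ell=2^j$ and let $f\colon\zn\to\rr$. If $b_1,\dots,b_r\in\zn$ are nonzero, then the $\ell$-box norm of $(x_1,\dots,x_r)\mapsto f(b_1x_1+\dots+b_rx_r)$ is at most $\|f\|_{U^{rj}}$.
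\end{prop}
\begin{proof}
After a change of variables every $b_i$ equals $1$. Let $B_r(f)$ be the $\ell^r$-th power of the box norm in question. We show that $B_r(f)\leq\|f\|_{U^{rj}}^{2^{rj}}$ by induction on $r$. For $r=1$ this is the inequality $\ave[f]^\ell\leq\|f\|_{U^j}^{2^j}$. For $r\geq 2$ we apply the same inequality to the function
\[ y\mapsto\prod_{\omega\in[\ell]^{r-1}}f\big(y+x_1^{(\omega_1)}+\dots+x_{r-1}^{(\omega_{r-1})}\big) \]
and average over the other variables. This gives $B_r(f)\leq\ave[B_{r-1}(\Delta_{\bh}f)\,|\,\bh\in\zn^j]$. By the induction hypothesis the last average is at most $\|f\|_{U^{rj}}^{2^{rj}}$.
\end{proof}

\subsection{Random functions}

The next proposition is used in both of our polynomial constructions. Part (a) produces a uniform function, and part (b) turns it into a set.

\begin{prop} \label{p2.2}
Let $s\geq 2$ and set $n=2^s$.
\begin{enumerate}
\item[(a)] Let $g_1,\dots,g_L$ be bounded nonnegative random functions on $\zn$ which, conditionally on some $\sigma$-algebra, are independent and have mean $1$ at every point. Let $E$ be any random subset of $\zn$, and set
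\begin{equation} \label{e2.2}
g=\one_{\zn\setminus E}\cdot\frac1L\sum_{j=1}^Lg_j.
\end{equation}
If\, $\Ex\|g_j\|_{U^s}^n\leq B^n$ and $\Ex\|\one_Eg_j\|_{U^s}^n\leq b^n$ for every $j\in[L]$, then
\[ \Ex\|g-1\|_{U^s}\leq n(B+1)L^{-1/2}+b. \]
\item[(b)] Let $3\leq k\leq N$, let $g\colon\zn\to[0,M]$, and set $\alpha=\|g-1\|_{U^s}+3MN^{-1/n}$. If $\alpha\leq 1/2$, then the support of $g$ contains a nonempty set $A$ such that
\[ \|\nu_A-1\|_{U^s}\leq 4\alpha\quad\text{and}\quad\Lambda_k(\nu_A)\leq 3\cdot 2^k\big(\Lambda_k(g)+M^k/N\big). \]
\end{enumerate}
\end{prop}
\begin{proof}
(a) Expand $\|\sum_j(g_j-1)\|_{U^s}^n$ as a sum of $L^n$ Gowers inner products. A term in which some index occurs exactly once has expectation zero. The other terms involve at most $n/2$ distinct indices, so there are at most $L^{n/2}n^n$ of them. Each has expectation at most $(B+1)^n$, by the Gowers--Cauchy--Schwarz, H\"older and Minkowski inequalities. Hence $\Ex\|L^{-1}\sum_jg_j-1\|_{U^s}\leq n(B+1)L^{-1/2}$. By the triangle inequality, removing $E$ adds at most $b$.
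\medskip

\noindent (b) Put each $x$ in $A$ independently with probability $g(x)/M$. Cubes with distinct vertices contribute nothing to $\Ex\|M\one_A-g\|_{U^s}^n$, and the proportion of the other cubes is at most $n^2/N$. So this expectation is at most $n^2M^n/N$. Likewise, $\Ex\Lambda_k(M\one_A)\leq\Lambda_k(g)+M^k/N$. Choose $A$ for which neither quantity exceeds three times its bound. Since $(3n^2)^{1/n}\leq 3$, we get $\|M\one_A-1\|_{U^s}\leq\alpha$. In particular, $\mu=\ave[M\one_A]$ satisfies $|\mu-1|\leq\alpha\leq 1/2$. Both estimates now follow from $\nu_A=\mu^{-1}M\one_A$.
\end{proof}


\section{A relative Szemer\'edi theorem with a small exponent}

The following counting lemma loses a power of the density which tends to zero as $\ell$ grows.

\begin{thm} \label{t3.1}
Let $r\geq 2$, let $\ell\geq 2$ be even and let $0<p\leq 1$. Let $\calh$ be an $r$-uniform hypergraph with $t$ edges, with a probability space $X_i$ attached to each vertex $i$. For every $e\in\calh$ let $\nu_e\colon\bbx_e\to[0,1/p]$ be measurable with $\|\nu_e-1\|_{\square_\ell}\leq\alpha\leq 1$. Then
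\[ \Big|\ave\Big[\prod_{e\in\calh}\nu_e(\bx_e)\Big]-1\Big|\leq t\,2^t\,p^{-t^2/\ell}\,\alpha. \]
\end{thm}

The proof is the H\"older argument of \cite[Sections 3 and 6]{DKK}, applied recursively to the discarded factors as well.\footnote{Large H\"older exponents are also used to absorb a power of the density by Kelley and Meka \cite{KM} and, for graph counting, in \cite{FHHK}.}

\begin{proof}[Proof of Theorem \emph{\ref{t3.1}}]
Let $\ell'=\ell/(\ell-1)$. For a nonempty $\calg\subseteq\calh$, a set $d\subseteq\bigcap\calg$ and a family $f=(f_e)_{e\in\calg}$ of bounded measurable functions set
\[ Q_d(\calg,f)=\Big|\ave\Big[\prod_{e\in\calg}\prod_{\omega\in[\ell]^d}f_e(\bx_d^{(\omega)},\bx_{e\setminus d})\Big]\Big|^{1/\ell^{|d|}}. \]
Here every vertex in $d$ carries $\ell$ independent variables, and every other vertex carries one.

\begin{claim} \label{c3.2}
Let $q=(\ell')^{|\calg|-1}$. For every $e\in\calg$ we have
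\[ Q_d(\calg,f)\leq\|f_e\|_{\square_\ell}\prod_{e'\in\calg\setminus\{e\}}\|f_{e'}\|_{\square_{\ell,q}}. \]
\end{claim}
\begin{proof}[Proof of Claim \emph{\ref{c3.2}}]
We use induction on $|\calg|$. If $\calg=\{e\}$, apply \eqref{e2.1} with the missing factors equal to $1$. Otherwise, since $\calh$ is uniform, some $j\in e$ is absent from another edge of $\calg$; in particular, $j\notin d$. Let $\calg_1$ consist of the edges of $\calg$ containing $j$, and let $\calg_0=\calg\setminus\calg_1$. Averaging first over $x_j$ and then applying H\"older's inequality with exponents $\ell$ and $\ell'$, we obtain
\[ Q_d(\calg,f)\leq Q_{d\cup\{j\}}(\calg_1,f)\cdot Q_d(\calg_0,|f|^{\ell'})^{1/\ell'}. \]
The induction hypothesis applies to the first factor with the edge $e$, and to the second with any edge of $\calg_0$. It bounds the second factor by $\prod_{e'\in\calg_0}\|f_{e'}\|_{\square_{\ell,q_0}}$, where $q_0=(\ell')^{|\calg_0|}\leq q$. The claim follows by monotonicity in $q$.
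\end{proof}

If $1\leq q\leq(\ell')^t$, then $1-1/q\leq t/\ell$. As $\nu_e^q\leq p^{1-q}\nu_e$ and $\|\nu_e\|_{\square_\ell}\leq 2$, it follows that $\|\nu_e\|_{\square_{\ell,q}}\leq 2p^{-t/\ell}$. Enumerate the edges as $e_1,\dots,e_t$ and write
\[ \prod_{e\in\calh}\nu_e-1=\sum_{i=1}^t(\nu_{e_i}-1)\prod_{i'<i}\nu_{e_{i'}}. \]
Claim \ref{c3.2} with $d=\emptyset$ bounds the average of each summand by $\alpha(2p^{-t/\ell})^t$ in absolute value.
\end{proof}

\begin{cor} \label{c3.3}
For every $k\geq 3$ and $\delta>0$ there exist $\eta,c>0$ and $N_0$ with the following property. If $s\geq k-1$, $N\geq N_0$, $0<p\leq 1$, and $\nu\colon\zn\to[0,1/p]$ satisfies
\[ \|\nu-1\|_{U^s}\leq\eta\,p^{\theta}\quad\text{where}\quad\theta=k^24^k\,2^{-s/(k-1)}, \]
then $\nu$ is $(k,\delta,c)$-Szemer\'edi.
\end{cor}
\begin{proof}
Let $\ell=2^{\lfloor s/(k-1)\rfloor}$ and $t=k2^{k-1}$, so that $t^2/\ell\leq\theta$. Distinct forms in $\Psi_k$ depend on distinct sets of $k-1$ variables. Hence every $\Psi\subseteq\Psi_k$ defines a $(k-1)$-uniform hypergraph with weights $\nu\circ\psi$. By Proposition \ref{p2.1} and Theorem \ref{t3.1}, for $\eta\leq 1$ we have $|t_\Psi(\nu)-1|\leq t2^t\eta$. If $\eta$ is small enough, Theorem \ref{t1.1} applies.
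\end{proof}


\section{Uniform sets without progressions}

\subsection{The critical exponent}

We now define the quantity appearing in \eqref{e1.4}.

\begin{defn} \label{d4.1}
Let $k\geq 3$ and $s\geq k-1$. By $\theta(k,s)$ we denote the infimum of all $\theta\geq 0$ with the following property. For every $\delta>0$ there exist $\eta,c>0$ such that, for all sufficiently large $N$ and all $0<p\leq 1$, every $\nu\colon\zn\to[0,1/p]$ with $\|\nu-1\|_{U^s}\leq\eta p^\theta$ is $(k,\delta,c)$-Szemer\'edi.
\end{defn}

The result of \cite{CFZ2} gives $\theta(k,s)\leq k-1$. A counterexample whose error is $p^{o(1)}$ gives no lower bound on $\theta(k,s)$.

\subsection{Motivation}

Shao \cite{Sh}, like Sah, Sawhney, Tidor and Zhao \cite{SSTZ} in their work on sparse graph limits, multiplies $m$ independent copies of a weight which affects the configuration of interest more than it affects the test configurations. The errors of the factors add up, so the final error is only polynomially small in $m$.

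We too start from products, but we let their uniformity norms grow like $e^{\sigma m}$ for a small constant $\sigma$. Each product depends on a random parameter and has mean exactly $1$ at every point. The average of $L$ independent products is then within about $e^{\sigma m}L^{-1/2}$ of $1$.\footnote{This step resembles the soft covering lemma of information theory \cite{Wy}.} We arrange that the progressions whose last $k-1$ terms come from $k-1$ prescribed products have their first term in a set of density $e^{-\tau m}$, where $\tau$ is much larger than $\sigma$. If $e^{2\sigma m}\ll L\ll e^{\tau m/(k-1)}$, then we can delete all these sets and still have an exponentially small error.

The restriction $k\geq 4$ enters here. The $L_2$-norm of $x\mapsto\ave[g(x+d)g'(x+2d)\,|\,d\in\zn]$ is at most $\|g\|_{U^2}\|g'\|_{U^2}$, which prevents $\tau$ from being much larger than $\sigma$ when $k=3$. We leave open whether $\theta(3,s)>0$ for every $s$.

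\subsection{The first main result}

The following theorem is proved in Section 5.

\begin{thm} \label{t4.2}
For every $s\geq 2$ there exists $c(s)>0$ such that, for every sufficiently large prime $N$, there is a nonempty set $A\subseteq\zn$ which contains no nontrivial four-term arithmetic progression and satisfies
\[ \|\nu_A-1\|_{U^s}\leq N^{-c(s)}. \]
\end{thm}

Apart from the value of $c(s)$, no set of density at most $1/2$ is more uniform than this. Indeed, for $f=\nu_A-1$ the cubes with $h_1=0$ show that $\|f\|_{U^s}^{2^s}\geq N^{-1}\|f^2\|_{U^{s-1}}^{2^{s-1}}\geq N^{-1}$. Our proof gives $c(s)=\exp(-O(2^s))$.

\subsection{The second main result}

If a few progressions are allowed, then the exponent can be made singly exponential in $s$. This is shown in Section 6.

\begin{thm} \label{t4.3}
Let $k\geq 4$ and $s\geq k-1$, and set $c=2^{-30ks}$. For every prime $N$ with $\log N\geq c^{-2}$ there is a nonempty set $A\subseteq\zn$ such that
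\[ \|\nu_A-1\|_{U^s}\leq N^{-c}\quad\text{and}\quad\Lambda_k(\nu_A)\leq N^{-c}. \]
\end{thm}

\begin{cor} \label{c4.4}
For every $k\geq 4$ and $s\geq k-1$ we have
\[ 2^{-30ks}\leq\theta(k,s)\leq k^24^k\,2^{-s/(k-1)}. \]
\end{cor}
\begin{proof}
The upper bound is Corollary \ref{c3.3}. Let $0\leq\theta<2^{-30ks}$. The sets in Theorem \ref{t4.3} have density $p\geq 1/N$, so $\|\nu_A-1\|_{U^s}=o(p^\theta)$. On the other hand, $\ave[\nu_A]=1$ and $\Lambda_k(\nu_A)=o(1)$.
\end{proof}

Both bounds remain meaningful when $s$ grows. If $s\geq(k-1)\log_2\log(1/p)$, then the factor $p^\theta$ in Corollary \ref{c3.3} is bounded below in terms of $k$, and so the condition $\|\nu-1\|_{U^s}=o(1)$ alone implies the relative Szemer\'edi theorem. For $s=\lfloor(60k)^{-1}\log_2\log N\rfloor$, Theorem \ref{t4.3} gives sets for which $\|\nu_A-1\|_{U^s}$ and $\Lambda_k(\nu_A)$ are both at most $\exp(-\sqrt{\log N})$. Since $p\geq 1/N$, the order $\log\log(1/p)$ is therefore optimal up to a factor depending on $k$.

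There is also a consequence for hypergraphs. Give the edge $[k]\setminus\{j\}$ of $K_k^{(k-1)}$ the weight $\nu_A(\sum_i(i-j)x_i)$. These weights are at most $N$, and the simplex density is $\Lambda_k(\nu_A)$. Given $\ell$, Proposition \ref{p2.1} shows that for $s$ large the weights are within $N^{-c}$ of $1$ in the $\ell$-box norm. Hence, in uniformity at least $3$, a polynomial dependence on the size of the weights, as in \cite[Theorem 4.3]{DKK}, is necessary for every $\ell$.

\subsection{The third main result}

Finally we turn to the linear forms condition. The proof of the next theorem occupies Section 7.

\begin{thm} \label{t4.5}
Let $k\geq 3$. There exist functions $0\leq f\leq\nu$ on $\zn$ such that the following hold as $N\to\infty$ through the primes.
\begin{enumerate}
\item[(I)] We have $t_\Psi(\nu)\to 1$ for every proper subset $\Psi$ of\, $\Psi_k$, and $t_{\Psi_k}(\nu)\to 2$.
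\item[(II)] We have $\|\nu-1\|_{U^s}\to 0$ for every $s$.
\item[(III)] We have $\ave[f]\to 1/2$ and $\Lambda_k(f)\to 0$.
\end{enumerate}
\end{thm}

So Theorem \ref{t1.1} fails if the single constraint $\Psi=\Psi_k$ is relaxed to boundedness, even for a majorant which has the expected number of progressions and is uniform of every order. In particular, among the families of subsets of $\Psi_k$ which are closed under taking subsets, only the full family suffices.


\section{Proof of Theorem \ref{t4.2}}

Fix $s\geq 2$. Set $n=2^s$, $Q=4375$ and $\Sigma=\zz_Q^9$, and let $K$ be the least integer coprime to $6$ with $K\geq 10^6n^3Q^{9n}$. We call a triple $(a,a',a'')\in\Sigma^3$ \textit{compatible} if
\[ a_\rho-2a'_{\rho'}+a''_{\rho''}\in\{-1,0,1\}\quad\text{for some }\rho,\rho',\rho''\in[9]. \]
In this section $N$ is large in terms of $s$, and implied constants may depend on $s$. The factors of our products are supplied by the next lemma, which is proved in Subsection 5.1.

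\begin{lem} \label{l5.1}
There exist a random set $D\subseteq\zn$ and random functions $w_a\colon\zn\to[0,Q^9]$ $(a\in\Sigma)$, defined on one probability space, and a deterministic set $H\subseteq\zn^s$ of density $1-O(1/N)$, with the following properties.
\begin{enumerate}
\item[(a)] For every outcome and every $x\in\zn$ we have $\ave[w_a(x)\,|\,a\in\Sigma]=1$.
\item[(b)] If $x\in D$ and $w_a(x+d)\,w_{a'}(x+2d)\,w_{a''}(x+3d)>0$ for some $d\in\zn$, then $(a,a',a'')$ is compatible.
\item[(c)] For every $a\in\Sigma$, $x\in\zn$ and $\bh\in H$ we have
\[ \Ex\big[\Delta_{\bh}w_a(x)\big]\leq 1+\frac1{100K},\qquad\Ex\big[\one_{x\notin D}\,\Delta_{\bh}w_a(x)\big]\leq 1-\frac1K+\frac1{100K}. \]
\end{enumerate}
\end{lem}

Set
\[ m=\Big\lfloor\frac{\log N}{18n\log Q}\Big\rfloor,\qquad\lambda=\frac mK,\qquad L=\lceil e^{\lambda/10}\rceil, \]
and note that $Q^{9mn}\leq N^{1/2}$ and $N^{-1/2}\leq e^{-\lambda}$. Fix a set $V\subseteq\zn$ of density $\beta=N^{-o(1)}$ with no nontrivial three-term progression. We make the following independent random choices: $m$ copies $(D^l,(w^l_a)_{a\in\Sigma})$, $l\in[m]$, of the objects in Lemma \ref{l5.1}; uniform elements $a^{j,l}\in\Sigma$ for $j\in[L]$ and $l\in[m]$; and uniform elements $b_j\in\zn$ for $j\in[L]$. Define
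\[ g_j(x)=\beta^{-1}\one_V(x-b_j)\prod_{l=1}^mw^l_{a^{j,l}}(x). \]
By part (a) of the lemma, conditionally on the $m$ copies, the functions $g_1,\dots,g_L$ are independent and have mean $1$ at every point.

For every nonconstant triple $\bj=(j_1,j_2,j_3)\in[L]^3$ set
\[ S_{\bj}=\big\{l\in[m]:(a^{j_1,l},a^{j_2,l},a^{j_3,l})\text{ is not compatible}\big\},\qquad E_{\bj}=\zn\setminus\bigcup_{l\in S_{\bj}}D^l. \]
Let $E$ be the union of the sets $E_{\bj}$, and let $g$ be as in \eqref{e2.2}.

\begin{claim} \label{c5.2}
The support of $g$ contains no nontrivial four-term progression.
\end{claim}
\begin{proof}[Proof of Claim \emph{\ref{c5.2}}]
Suppose that $d\neq 0$ and $g_{j_i}(x+id)>0$ for $i=1,2,3$. The triple $\bj=(j_1,j_2,j_3)$ is nonconstant, because every $g_j$ is supported on a translate of $V$. By part (b) of Lemma \ref{l5.1}, we have $x\notin D^l$ for every $l\in S_{\bj}$. Thus $x\in E_{\bj}$, and so $g(x)=0$.
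\end{proof}

\begin{claim} \label{c5.3}
For every $j\in[L]$ we have
\[ \Ex\|g_j\|_{U^s}^n=O(\beta^{-n}e^{\lambda/100})\quad\text{and}\quad\Ex\|\one_Eg_j\|_{U^s}^n=O(\beta^{-n}e^{-\lambda/10}). \]
\end{claim}
\begin{proof}[Proof of Claim \emph{\ref{c5.3}}]
The cubes with $\bh\notin H$ contribute $O(\beta^{-n}Q^{9mn}/N)=O(\beta^{-n}e^{-\lambda})$ to either expectation. Fix $x\in\zn$ and $\bh\in H$. We bound $\one_V$ by $1$ and condition on all the elements $a^{j',l}$. By part (c) of Lemma \ref{l5.1} and the independence of the copies, $\Ex[\Delta_{\bh}g_j(x)]\leq\beta^{-n}e^{\lambda/100}$, which gives the first estimate. In the same way, for every nonconstant $\bj$,
\begin{equation} \label{e5.1}
\Ex\big[\one_{E_{\bj}}(x)\Delta_{\bh}g_j(x)\big]\leq\beta^{-n}\,\Ex\prod_{l=1}^m\Big(1-\frac{\one_{l\in S_{\bj}}}K+\frac1{100K}\Big).
\end{equation}
Some index occurs exactly once in $\bj$, and $Q$ is odd. Therefore each of the $9^3$ sums in the definition of compatibility is uniformly distributed in $\zz_Q$, and the event $l\in S_{\bj}$ has probability at least $1-3\cdot 9^3/Q>1/2$. These events are independent as $l$ varies, so \eqref{e5.1} is at most $\beta^{-n}e^{-\lambda/2+\lambda/100}$. There are $O(e^{3\lambda/10})$ triples, and $\Delta_{\bh}(\one_Eg_j)(x)\leq\sum_{\bj}\one_{E_{\bj}}(x)\Delta_{\bh}g_j(x)$. The second estimate follows.
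\end{proof}

By Claim \ref{c5.3} and part (a) of Proposition \ref{p2.2}, for some outcome we have
\[ \|g-1\|_{U^s}=O\big(\beta^{-1}(e^{\lambda/100-\lambda/20}+e^{-\lambda/(10n)})\big)=O\big(\beta^{-1}e^{-\lambda/(10n)}\big). \]
Moreover, $g\leq\beta^{-1}N^{1/(2n)}$. Part (b) of Proposition \ref{p2.2} now gives a subset $A$ of the support of $g$ with $\|\nu_A-1\|_{U^s}=O(\beta^{-1}e^{-\lambda/(10n)})$. In view of Claim \ref{c5.2} and the estimate $\beta=N^{-o(1)}$, this proves Theorem \ref{t4.2} with $c(s)=(200n^2K\log Q)^{-1}$.

\subsection{Proof of Lemma \ref{l5.1}}

We define the objects on a torus and then pull them back by a random affine map, as is done in \cite{GW,Sh}.

For $t\in\zz_K$ let $I_t$ be the arc $[t/K,(t+1)/K)$ of $\tor$. For $y\in\tor$ set
\[ T(y)=\big\{t\in\zz_K:y\in I_{it+i'}\text{ for some }i\in\{1,2,3\}\text{ and }0\leq i'\leq i\big\}. \]
There are nine pairs $(i,i')$, and $K$ is coprime to $6$. Hence $|T(y)|\leq 9$ for every $y$, and the set $\{y:t\in T(y)\}$ has measure at most $9/K$ for every $t$. Moreover,
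\begin{equation} \label{e5.2}
\text{if }y\in I_0\text{ and }y'\in I_t,\text{ then }t\in T(y+y')\cap T(y+2y')\cap T(y+3y').
\end{equation}
Fix an ordering of $\zz_K$, and for $t\in T(y)$ let $\rho(y,t)\in[9]$ be the position of $t$ in $T(y)$. On the torus $G=\tor\times\tor^{\zz_K}$ define, for $a\in\Sigma$,
\[ W_a(y,z)=\prod_{t\in T(y)}Q\cdot\one\big[\lfloor Qz_t\rfloor=a_{\rho(y,t)}\big]. \]
Let $u\in G$ and $\xi\in\zn^{K+1}$ be independent and uniform, and let $\Phi(x)=u+x\xi/N\in G$. We set $w_a=W_a\circ\Phi$, and we let $D$ be the set of all $x$ such that the first coordinate of $\Phi(x)$ lies in $I_0$.

Part (a) holds because distinct factors of $W_a(y,z)$ involve distinct coordinates of $a$. For part (b), write $\Phi(x+id)=(y_i,z_i)$. These points form a progression in $G$ and $y_0\in I_0$, so by \eqref{e5.2} some $t$ belongs to $T(y_1)\cap T(y_2)\cap T(y_3)$. The identity $z_{1,t}-2z_{2,t}+z_{3,t}=0$ implies that $\lfloor Qz_{1,t}\rfloor-2\lfloor Qz_{2,t}\rfloor+\lfloor Qz_{3,t}\rfloor\in\{-1,0,1\}$ in $\zz_Q$. The three integer parts are coordinates of $a$, $a'$ and $a''$ respectively, and so the triple is compatible.

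For part (c), we first consider a cube $(y_\omega,z_\omega)=v_0+\omega_1v_1+\dots+\omega_sv_s$, where $(v_0,\dots,v_s)$ is uniform in $G^{s+1}$. Any three of its vertices are independent and uniform, since any three of the vectors $(1,\omega)$ are linearly independent. So the probability that some $t$ belongs to three of the sets $T(y_\omega)$ is at most $Kn^3(9/K)^3$. Condition on a value of $(y_\omega)_\omega$ for which this does not happen. For different $t$, the families $(z_{\omega,t})_\omega$ are independent random cubes in $\tor$, and the product $\prod_\omega W_a(y_\omega,z_\omega)$ involves at most two vertices of each. Its conditional expectation is therefore exactly $1$. It follows that, for $\phi=1$ and for $\phi=\one_{\tor\setminus I_0}$, the function
\[ F_{a,\phi}(v_0,\dots,v_s)=\phi(y_0)\prod_{\omega\in\{0,1\}^s}W_a(y_\omega,z_\omega) \]
satisfies
\[ \ave[F_{a,\phi}]\leq\ave[\phi]+\frac{729\,n^3Q^{9n}}{K^2}\leq\ave[\phi]+\frac1{200K}. \]

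Each $F_{a,\phi}$ is bounded and Riemann integrable. So there is a real trigonometric polynomial $F^+_{a,\phi}\geq F_{a,\phi}$, independent of $N$, with $\ave[F^+_{a,\phi}]\leq\ave[\phi]+1/(100K)$. The expectations in part (c) are at most
\begin{equation} \label{e5.3}
\Ex\big[F^+_{a,\phi}\big(\Phi(x),h_1\xi/N,\dots,h_s\xi/N\big)\big].
\end{equation}
A frequency $(\gamma_0,\dots,\gamma_s)\in(\zz^{K+1})^{s+1}$ contributes to \eqref{e5.3} only if $\gamma_0=0$ and $h_1\gamma_1+\dots+h_s\gamma_s\equiv 0\pmod N$. For a fixed nonzero frequency and large $N$, this happens for a proportion at most $1/N$ of all $\bh$. Let $H$ be the set of all $\bh$ for which it happens for no nonzero frequency of the finitely many polynomials $F^+_{a,\phi}$. Then $H$ has density $1-O(1/N)$, and for $\bh\in H$ the quantity \eqref{e5.3} equals $\ave[F^+_{a,\phi}]$. This proves part (c). \qed


\section{Proof of Theorem \ref{t4.3}}

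Here the factors are small perturbations of $1$ by polynomial phases.\footnote{Quadratic phases twisted by linear ones were used by Gowers \cite{Go2} to lower the number of four-term progressions in a dense $U^2$-uniform set.} Let $k\geq 4$ and $N>4^k$. Set $r=k-1$ and $u_i=(-1)^i\binom ri$ for $0\leq i\leq r$, and let
\[ Z=\Big\{(v_0,\dots,v_r)\in\zn^{r+1}:\sum_iv_i=\sum_iiv_i=0\Big\}. \]
Choose, independently and uniformly, a polynomial $P$ over $\zn$ of degree at most $r-1$ and two vectors $v,v'\in Z$. For $0\leq j\leq r$ define
\begin{equation} \label{e6.1}
\chi_j(x)=u_jP(x)+v_j+xv'_j\quad\text{and}\quad C_j(x)=\cos\big(2\pi\chi_j(x)/N\big).
\end{equation}
The correlations of these functions are described in the next lemma, which is proved in Subsection 6.1.

\begin{lem} \label{l6.1}
Let $x,d\in\zn$ with $d\neq 0$, and write $x_i=x+id$.
\begin{enumerate}
\item[(a)] Let $I\subseteq\{0,\dots,r\}$ be nonempty and let $\pi\colon I\to\{0,\dots,r\}$. Then $\Ex\prod_{i\in I}C_{\pi(i)}(x_i)$ equals $2^{-r}$ if $I=\{0,\dots,r\}$ and $\pi$ is the identity or the reflection $i\mapsto r-i$. In all other cases it equals $0$.
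\item[(b)] Let $j\in[r]$, let $I\subseteq[r]$ be possibly empty, and let $\pi\colon I\to\{0,\dots,r\}$. Then $\Ex\big[C_0(x_0)C_j(x_0)\prod_{i\in I}C_{\pi(i)}(x_i)\big]=0$.
\item[(c)] Let $s\geq 2$ and $n=2^s$. There is a set $H\subseteq\zn^s$, independent of $x$ and of density at least $1-2^{2kn}/N$, with the following property. If $\bh\in H$ and $(\gamma_\omega)_{\omega\in\{0,1\}^s}$ is a nonzero integer vector with fewer than $2^r$ nonzero entries, all of absolute value at most $2^r$, then $\sum_\omega\gamma_\omega P(x+\omega\cdot\bh)$ is uniformly distributed in $\zn$.
\end{enumerate}
\end{lem}

Now let $s$, $c$ and $N$ be as in the theorem, and set
\[ n=2^s,\qquad\ee=(8rn)^{-4},\qquad\tau=(\ee/2)^r. \]
Note that $n\geq 2^r\geq 8$. For $a\in\{-1,1\}^r$ define
\[ w_a=1+\ee\sum_{j=1}^ra_jC_j. \]
Then $0\leq w_a\leq 2$, and the average of $w_a(x)$ over $a$ is $1$. The function $C_0$ does not occur in $w_a$; we will use it to detect the first terms of progressions.

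\begin{claim} \label{c6.2}
The following hold.
\begin{enumerate}
\item[(a)] Let $a^0,\dots,a^r\in\{-1,1\}^r$ and set $\sigma=\prod_{i=1}^ra^i_i$. If $d\neq 0$, then
\[ \Ex\Big[\Big(1-\frac\tau2\sigma C_0(x)\Big)\prod_{i=0}^rw_{a^i}(x+id)\Big]=1-\frac{\tau^2}2. \]
\item[(b)] If $a\in\{-1,1\}^r$, $|\rho|\leq\tau/2$ and $\bh\in H$, then
\[ \Ex\big[(1+\rho C_0(x))\,\Delta_{\bh}w_a(x)\big]\leq 1+\frac{\tau^2}{100r}. \]
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim \emph{\ref{c6.2}}]
(a) Expand the product. By parts (a) and (b) of Lemma \ref{l6.1}, the only nonconstant term with nonzero expectation is $-\frac\tau2\sigma^2\ee^r\prod_{i=0}^rC_i(x+id)$. Its expectation is $-\tau^2/2$.

(b) Write the product as $\prod_\omega(1+f_\omega)$, where $f_0=(1+\rho C_0(x))w_a(x)-1$ and $f_\omega=w_a(x+\omega\cdot\bh)-1$ for $\omega\neq 0$. Then $|f_\omega|\leq 2r\ee$ for every $\omega$. We claim that $\Ex\prod_{\omega\in\Omega}f_\omega=0$ whenever $0<|\Omega|<2^r$. For $\Omega=\{0\}$ this follows from parts (a) and (b) of Lemma \ref{l6.1}. For any other $\Omega$, expand the cosines into exponentials. In each term $P$ enters through a sum $\sum_\omega\gamma_\omega P(x+\omega\cdot\bh)$, where $\gamma$ is supported on $\Omega$, is bounded by $2^r$, and is nonzero on $\Omega\setminus\{0\}$. By part (c) of the lemma, the expectation over $P$ vanishes.

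The sets $\Omega$ with $|\Omega|\geq 2^r$ contribute at most $\sum_{i\geq 2^r}(2rn\ee)^i/i!\leq(2rn\ee)^{2^r}$. Since $2rn\ee=\ee^{3/4}/4$ and $2^r\geq 8r/3$, this is at most
\[ \ee^{2r}4^{-8r/3}=\tau^24^{-5r/3}\leq\tau^2/(100r). \qedhere \]
\end{proof}

Set
\[ m=\Big\lfloor\frac{\log N}{4n}\Big\rfloor,\qquad M=2^m,\qquad\lambda=\tau^2m,\qquad L=\lceil e^{\lambda/(20r)}\rceil,\qquad\zeta=e^{-\lambda/(25rn)}. \]
We have $M^k\leq M^n\leq N^{1/4}$ and $N^{-1/2}\leq e^{-\lambda}$, and the hypothesis on $N$ gives $2^{2kn}\leq N^{1/4}$. Take $m$ independent copies of \eqref{e6.1}, indicated by a superscript $l\in[m]$, and independent uniform vectors $a^{j,l}\in\{-1,1\}^r$ for $j\in[L]$ and $l\in[m]$. Let $g_j=\prod_{l=1}^mw^l_{a^{j,l}}$. These functions take values in $[0,M]$. Conditionally on the $m$ copies, they are independent and have mean $1$ at every point.

For $\bj=(j_1,\dots,j_r)\in[L]^r$ set
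\[ \sigma_{\bj,l}=\prod_{i=1}^ra_i^{j_i,l}\quad\text{and}\quad R^\pm_{\bj}=\prod_{l=1}^m\Big(1\pm\frac\tau2\sigma_{\bj,l}\,C^l_0\Big). \]
Let $E$ be the set of all $x$ such that $R^+_{\bj}(x)>e^{\lambda/10}$ for some $\bj$, and let $g$ be as in \eqref{e2.2}. Since $R^+_{\bj}R^-_{\bj}\geq(1-\tau^2/4)^m$, we have
\begin{equation} \label{e6.2}
\one_E\leq e^{-\lambda/10}\sum_{\bj}R^+_{\bj}\quad\text{and}\quad\one_{\zn\setminus E}\leq\frac{e^{\lambda/10}}{(1-\tau^2/4)^m}\,R^-_{\bj}\ \text{ for every }\bj.
\end{equation}
In the next three estimates we condition on the vectors $a^{j,l}$ and apply Claim \ref{c6.2} to each of the $m$ copies. The cubes with $\bh\notin H$ contribute at most $2^{2kn}M^n/N\leq N^{-1/2}$. So part (b) of the claim and the first inequality in \eqref{e6.2} give
\begin{align*}
\Ex\|g_j\|_{U^s}^n&\leq e^{\lambda/(100r)}+N^{-1/2},\\
\Ex\|\one_Eg_j\|_{U^s}^n&\leq L^re^{-\lambda/10+\lambda/(100r)}+N^{-1/2}\leq(2^r+1)e^{-\lambda/25}\leq(2\zeta)^n.
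\end{align*}
By part (a) of Proposition \ref{p2.2},
\[ \Ex\|g-1\|_{U^s}\leq 3n\,e^{\lambda/(100r)-\lambda/(40r)}+2\zeta\leq 4n\zeta. \]
Next, $\Lambda_k(g)$ is at most the average of $\one_{\zn\setminus E}(x)\prod_{i=0}^rg_{j_i}(x+id)$ over $x,d\in\zn$ and $j_0,\dots,j_r\in[L]$. For $d\neq 0$ we use the second inequality in \eqref{e6.2} with $\bj=(j_1,\dots,j_r)$, followed by part (a) of the claim. As $1-\tau^2/2\leq(1-\tau^2/4)^2$, we obtain
\[ \Ex\Lambda_k(g)\leq e^{\lambda/10}\Big(\frac{1-\tau^2/2}{1-\tau^2/4}\Big)^m+\frac{M^k}N\leq e^{\lambda/10-\lambda/4}+N^{-1/2}\leq 2\zeta. \]
By Markov's inequality, for some outcome $\|g-1\|_{U^s}\leq 12n\zeta$ and $\Lambda_k(g)\leq 6\zeta$.

It remains to estimate $\zeta$. We have $\ee\geq n^{-12}$, $\tau^2\geq n^{-25r}$, $m\geq n^{-2}\log N$ and $25rn\leq n^4$. Hence $\log(1/\zeta)\geq n^{-25r-6}\log N\geq 2c\log N$. Also $N^c\geq e^{1/c}\geq 60n$, and so $60n\zeta\leq N^{-c}$. Since $MN^{-1/n}\leq\zeta$, part (b) of Proposition \ref{p2.2} applies with $\alpha\leq 15n\zeta$. It gives a set $A$ with $\|\nu_A-1\|_{U^s}\leq 60n\zeta$ and $\Lambda_k(\nu_A)\leq 21\cdot 2^k\zeta\leq 60n\zeta$. This proves Theorem \ref{t4.3}.

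\subsection{Proof of Lemma \ref{l6.1}}

When a product of the cosines is expanded into exponentials, each phase is a linear function of $(P,v,v')$. The exponential has expectation $1$ if this function vanishes identically, and $0$ otherwise. We use two facts from linear algebra.
\begin{enumerate}
\item[(i)] The sum $\sum_{i=0}^r\gamma_iP(x_i)$ vanishes for all $P$ if and only if $\gamma_i=\gamma_0u_i$ for all $i$.
\item[(ii)] A sequence $(\alpha_j)_{j=0}^r$ is orthogonal to $Z$ if and only if it is an affine function of $j$, that is, its second differences vanish.
\end{enumerate}
These are statements modulo $N$. Since $N>4^k$, for the sequences considered below they hold modulo $N$ exactly when they hold in $\zz$.
\medskip

\noindent (a) Suppose that $\sum_{i\in I}\epsilon_i\chi_{\pi(i)}(x_i)$ vanishes identically, where $\epsilon_i=\pm1$. By (i), we have $I=\{0,\dots,r\}$ and $\epsilon_iu_{\pi(i)}=\gamma_0u_i$ for some nonzero integer $\gamma_0$. Taking $i$ with $|u_i|$ maximal, we find that $|\gamma_0|=1$. Hence $\pi(i)\in\{i,r-i\}$ for every $i$. Looking at the coefficients of $v$ and $v'$, we see from (ii) that
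\[ \alpha_j=\sum_{i\in\pi^{-1}(j)}\epsilon_i\quad\text{and}\quad\beta_j=\sum_{i\in\pi^{-1}(j)}i\,\epsilon_i \]
are affine functions of $j$. Each fibre of $\pi$ has at most two elements, so $(\alpha_j,\beta_j)\neq(0,0)$ exactly when $j$ is in the image of $\pi$.

Assume that some $j_0$ is not in the image. Then $(\alpha_j,\beta_j)=(j-j_0)(\alpha,\beta)$ for a nonzero integer vector $(\alpha,\beta)$, so every $j\neq j_0$ is in the image. The fibre of $r-j_0$ has two elements. Each of the $r-1$ indices $j\notin\{j_0,r-j_0\}$ therefore has one preimage, and so $|\alpha_j|=1$ and $|j-j_0|=1$. This forces $r=3$, with $j_0-1$ and $j_0+1$ being those two indices. But then $j_0\in\{1,2\}$ and $r-j_0$ is one of them, a contradiction.

Thus $\pi$ is a bijection. The affine sequence $(\alpha_j)$ takes values in $\{-1,1\}$, so it is constant and all the signs $\epsilon_i$ agree. As $\beta_j=\pm\pi^{-1}(j)$ is affine, $\pi$ is the identity or the reflection. Conversely, for these two maps and equal signs the phase vanishes, by (i) and (ii). In each case exactly two of the $2^{r+1}$ choices of signs contribute, and the expectation is $2^{-r}$.
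\medskip

\noindent (b) Suppose that one of the phases vanishes identically. The coefficient of $P(x_0)$ is $\gamma_0=\pm1\pm u_j$. Since $|u_j|=1$ or $|u_j|\geq 3$, we have $|\gamma_0|\neq 1$. If $I\neq\emptyset$, then (i) gives $\gamma_0\neq 0$, and taking $i=\lfloor r/2\rfloor$ in (i) gives $|\gamma_0|\leq 1$. This is a contradiction. If $I=\emptyset$, then the coefficient sequence of $v$ is nonzero and has $r-1\geq 2$ zero entries. It is not affine, contrary to (ii).
\medskip

\noindent (c) Fix $\gamma$. As long as a subset of $\{0,1\}^s$ has more than one point, we can fix a coordinate so as to retain a nonempty part of at most half its size. Hence some point of the support of $\gamma$ is isolated by fixing at most $r-1$ coordinates. The indicator function of the corresponding subcube is a polynomial in $\omega$ of degree at most $r-1$. So there is $S\subseteq[s]$ with $|S|\leq r-1$ and $\sum_\omega\gamma_\omega\prod_{i\in S}\omega_i\neq 0$ in $\zn$. This sum, multiplied by $|S|!$, is the coefficient of $\prod_{i\in S}h_i$ in
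\[ G_\gamma(\bh)=\sum_\omega\gamma_\omega(\omega\cdot\bh)^{|S|}. \]
By the Schwartz--Zippel lemma, $G_\gamma$ vanishes on a proportion at most $r/N$ of $\zn^s$. If $G_\gamma(\bh)\neq 0$, then the linear functional $P\mapsto\sum_\omega\gamma_\omega P(x+\omega\cdot\bh)$ is nonzero at $P(X)=(X-x)^{|S|}$, and so it is uniformly distributed. There are at most $2^{(r+2)n}$ vectors $\gamma$, and $r2^{(r+2)n}\leq 2^{2kn}$. We may therefore take $H$ to be the set on which no $G_\gamma$ vanishes. \qed


\section{Proof of Theorem \ref{t4.5}}

Fix $k\geq 3$. We identify a linear form with its vector of coefficients. A finite set $\Psi$ of nonzero integer linear forms is called \textit{simple} if any $k$ collinear elements of $\Psi$ form an arithmetic progression. By $\mathrm{AP}(\Psi)$ we denote the family of these $k$-element subsets. For $\sigma\in\{-1,1\}^\Psi$ and $\Omega\subseteq\Psi$ we write $\sigma^\Omega=\prod_{\psi\in\Omega}\sigma_\psi$. The next lemma, proved in Subsection 7.1, produces a majorant with two parts in which almost every progression meets the second part an odd number of times.

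\begin{lem} \label{l7.1}
There exist functions $\nu_1,\nu_{-1}\colon\zn\to[0,\infty)$ such that, for every simple $\Psi$ and every $\sigma\in\{-1,1\}^\Psi$, as $N\to\infty$ we have
\begin{equation} \label{e7.1}
T(\Psi,\sigma)\coloneqq\ave\Big[\prod_{\psi\in\Psi}\nu_{\sigma_\psi}(\psi(\bx))\Big]\longrightarrow\prod_{\Omega\in\mathrm{AP}(\Psi)}(1-\sigma^\Omega).
\end{equation}
\end{lem}

Set $\nu=(\nu_1+\nu_{-1})/2$ and $f=\nu_1/2$. Applying \eqref{e7.1} to a single form and to the forms $x,x+d,\dots,x+(k-1)d$ gives (III). No three vertices of a cube are collinear, so $t_\Psi(\nu)\to 1$ for every subset $\Psi$ of $\{x+\omega\cdot\bh:\omega\in\{0,1\}^s\}$. Expanding $\|\nu-1\|_{U^s}^{2^s}$, we obtain (II).

For (I), consider $k$ collinear forms in $\Psi_k$. The index $j$ in \eqref{e1.5} is an affine function of the sum of the coefficients of $\psi_{j,\omega}$, so along a line it is either constant or injective. It cannot be constant, because the forms with a given $j$ are the vertices of a box. Thus each $j\in[k]$ occurs once, and $j$ is an affine parameter on the line. The pair of coefficients of $x_i^{(0)}$ and $x_i^{(1)}$ is then an affine function of $j$ which vanishes at $j=i$. Consequently, all the forms with $j\neq i$ have the same $\omega_i$. This shows that $\Psi_k$ is simple, and that its progressions are the sets
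\[ \Omega_\omega=\big\{\psi_{j,\omega|_{[k]\setminus\{j\}}}:j\in[k]\big\}\qquad(\omega\in\{0,1\}^k). \]
We may view the forms as the edges of the graph of the cube $\{0,1\}^k$; then $\Omega_\omega$ is the set of edges at the vertex $\omega$.

Let $\Psi\subseteq\Psi_k$. Averaging \eqref{e7.1} over $\sigma$ shows that $t_\Psi(\nu)$ tends to $\sum_{\mathcal S}(-1)^{|\mathcal S|}$, where $\mathcal S$ ranges over the subfamilies of $\mathrm{AP}(\Psi)$ which cover every form an even number of times. Such a subfamily corresponds to a set of vertices of the cube with no edge leaving it. So it is either empty or consists of all $2^k$ progressions, and the latter is possible only when $\Psi=\Psi_k$. This proves (I), and with it Theorem \ref{t4.5}.

\subsection{Proof of Lemma \ref{l7.1}}

We use products of small perturbations, in the manner of \cite{SSTZ,Sh}. If $k\geq 4$, let $F=-C_0+C_1+\dots+C_{k-1}$, with the notation of \eqref{e6.1}, and let $\kappa=2^{2-k}$. If $k=3$, let $P$ be a uniformly random polynomial of degree at most $1$, and let $F=-\cos(2\pi P/N)-\cos(4\pi P/N)$ and $\kappa=1/4$. For large $N$ and $d\neq 0$ we have
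\begin{equation} \label{e7.2}
\Ex\prod_{i=0}^{k-1}F(x+id)=-\kappa.
\end{equation}
For $k\geq 4$ this is part (a) of Lemma \ref{l6.1}. For $k=3$ the only contributing frequencies are $\pm(1,-2,1)$.

Let $\Psi$ be simple. We claim that, for all $\bx$ outside a set of density $O_\Psi(1/N)$, the values $\psi(\bx)$ are distinct and
\begin{equation} \label{e7.3}
\Ex\prod_{\psi\in\Omega}F(\psi(\bx))=0\quad\text{whenever }\Omega\subseteq\Psi,\ 0<|\Omega|\leq k\text{ and }\Omega\notin\mathrm{AP}(\Psi).
\end{equation}
In each term of the expansion, $P$ enters through a sum $\sum_{\psi\in\Omega}\gamma_\psi P(\psi(\bx))$ with integers $0<|\gamma_\psi|\leq 2^k$. If $|\Omega|<k$, this sum is uniformly distributed, since the values of $P$ at any $k-1$ distinct points are independent and uniform. If $|\Omega|=k$, then $\Omega$ contains three noncollinear forms $\psi_1,\psi_2,\psi_3$. Take an affine function on the space of forms which vanishes at $\psi_2$ and $\psi_3$, and one for each of the remaining $k-3$ forms which vanishes at that form, all of them nonzero at $\psi_1$. Their product $R$ has degree at most $k-2$, and $\sum_\psi\gamma_\psi R(\psi)\neq 0$. Hence, for some $j\leq k-2$, the integer polynomial $\sum_\psi\gamma_\psi\psi(\bx)^j$ is nonzero. It vanishes modulo $N$ on a set of density $O_\Psi(1/N)$, and off this set our sum is again uniformly distributed. This proves the claim.

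By \eqref{e7.2} and \eqref{e7.3}, for these $\bx$ and for $0<\ee\leq 1/k$ we have
\begin{equation} \label{e7.4}
\Ex\prod_{\psi\in\Psi}\big(1+\ee\sigma_\psi F(\psi(\bx))\big)=1-\kappa\ee^k\!\!\sum_{\Omega\in\mathrm{AP}(\Psi)}\!\!\sigma^\Omega+O_\Psi(\ee^{k+1}).
\end{equation}
Let $\lambda>0$ and let $m$ be large in terms of $\lambda$. Define $\ee_1,\ee_2\in(0,1/k]$ by $m\kappa\ee_1^k=\lambda$ and $m\kappa\ee_2^k=\log\cosh\lambda$. Let $F_1,\dots,F_{2m}$ be independent copies of $F$, and set
\[ \nu_{\pm1}=\prod_{l=1}^m(1\pm\ee_1F_l)(1+\ee_2F_{m+l}). \]
These functions take values in $[0,4^m]$, because $|F|\leq k$. From \eqref{e7.4} and the identity $e^{\mp\lambda}/\cosh\lambda=1\mp\tanh\lambda$ we get
\begin{equation} \label{e7.5}
\Ex\,T(\Psi,\sigma)=\prod_{\Omega\in\mathrm{AP}(\Psi)}(1-\sigma^\Omega\tanh\lambda)+O_{\Psi,\lambda}(m^{-1/k})+O_{\Psi,m}(1/N).
\end{equation}
The square $T(\Psi,\sigma)^2$ is the corresponding average for the union of two copies of $\Psi$ in disjoint variables. A line through two forms of one copy contains no form of the other. So this union is simple, and its progressions are those of the two copies. Applying \eqref{e7.5} to it as well, we see that the mean square difference between the two sides of \eqref{e7.1} tends to $0$ when first $N\to\infty$, then $m\to\infty$, and then $\lambda\to\infty$.

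There are countably many pairs $(\Psi,\sigma)$. By Markov's inequality, for every $i$ and all sufficiently large $N$, some choice of $\nu_1,\nu_{-1}$ satisfies \eqref{e7.1} with error at most $1/i$ for the first $i$ pairs. Letting $i$ tend to infinity slowly with $N$ proves the lemma. \qed


\end{document}
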